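\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fo}{\mathsf{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ind}{ind}
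\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Algebraic lattices for Landau--Ginzburg orbifolds]{Algebraic lattices for Landau--Ginzburg orbifolds: duality up to four variables and its failure from five on}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebeling and Takahashi attached a lattice of matrix factorisations to an invertible polynomial in three variables with a group of diagonal symmetries, and an orbifold Milnor lattice to the dual pair. They proved that the ranks agree and conjectured that the lattices are isomorphic. We determine the numbers $n$ of variables for which such a duality holds. For all $n$, the first lattice embeds isometrically into an explicit primitive sublattice of the second. For $n\le4$ the embedding is onto, which proves the conjecture. For every $n\ge5$ there are pairs whose two lattices have the same rank but are not isomorphic, and the index is unbounded. The obstruction is a $p$-adic reciprocity law for invariant curves on the Fermat threefold of prime degree $p$. For the Fermat quintic with a group of order $25$, the index is exactly $5$.
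\end{abstract}
\maketitle

\section*{Introduction}
A smooth complex projective variety has a transcendental lattice, the free part of its topological K-group, and an algebraic one, its numerical Grothendieck group. For a curve they coincide. For a surface, the second is the lattice of Hodge classes in the first, by the Lefschetz theorem. From dimension three on, integral Hodge classes need not be algebraic.

Both kinds of lattices occur for a {\em Landau--Ginzburg orbifold} $(f,G)$, where $f$ is an invertible polynomial in $n$ variables and $G$ a group of diagonal symmetries. Let $(\tf,\tG)$ be the dual pair of P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BHu,BHe}. Suppose that $G$ contains the group $G_0$ generated by the exponential grading operator, so that $\tG\subset{\rm SL}(n;\CC)$. W.~Ebeling and A.~Takahashi \cite{ET} considered the numerical Grothendieck group $\Lambda^{(B)}_{f,G}$ of graded matrix factorisations of $(f,G)$ with the symmetrized Euler form. For $n=3$ they also constructed a Milnor lattice $\Lambda^{(A)}_{\tf,\tG}$ from a crepant resolution of $\CC^3/\tG$. They extracted a number ${\rm sign}(f,G)$ from the elliptic genus and proved the following.

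\begin{theorem}[{\cite[Corollary~8, Proposition~9, Theorem~13]{ET}}]\label{thm:ET}
For $n=3$, the lattices $\Lambda^{(B)}_{f,G}$ and $\Lambda^{(A)}_{\tf,\tG}$ have equal rank, and the second has signature ${\rm sign}(\tf,\tG)={\rm sign}(f,G)$.
\end{theorem}

They conjectured that $\Lambda^{(B)}_{f,G}$ has this signature as well and that the two lattices are isomorphic \cite[Conjecture~15]{ET}. Their evidence came from the simple singularities and the weight systems with Gorenstein parameter $-1$. For trivial $\tG$, an isomorphism follows from the work of M.~Futaki and K.~Ueda \cite{FU} for Brieskorn--Pham polynomials, and from that of D.~Aramaki and Takahashi \cite{AT} and U.~Varolgunes \cite{Va} for chains. T.~Milanov and C.~Zha \cite{MZ} described the Milnor lattices of the simple singularities by the equivariant topological K-theory of the dual polynomials.

Here we study the question for all $n$ and all groups. We define $\Lambda^{(A)}$ by equivariant K-theory, which gives back the lattice of \cite{ET} when $n=3$. It contains a primitive sublattice $\Lambda^{\rm bal}$, cut out by a condition on the ages of the group elements. For $n=3$ one has $\Lambda^{\rm bal}=\Lambda^{(A)}$. For $n=4$ the condition is needed: for the Fermat quartic with $G=G_0$, the lattices $\Lambda^{(B)}_{f,G}$ and $\Lambda^{(A)}_{\tf,\tG}$ have ranks $22$ and $24$.

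\begin{theorem}\label{thm:main}
Let $f$ be an invertible polynomial in $n$ variables and let $G_0\subset G$.
\begin{itemize}
\item[{\rm (i)}] There is an embedding $\Lambda^{(B)}_{f,G}\hookrightarrow\Lambda^{\rm bal}_{\tf,\tG}$ which takes the Euler form to the Seifert form. Its index is finite if $n\le5$, and for all $n$ if the rational Hodge conjecture holds for Fermat varieties.
\item[{\rm (ii)}] For $n\le4$ the embedding is an isomorphism. In particular, both parts of the conjecture of Ebeling and Takahashi are true.
\item[{\rm (iii)}] For every $n\ge5$ and every prime $p\ge5$ there is a pair $(f,G)$ such that $\Lambda^{(B)}_{f,G}$ and $\Lambda^{\rm bal}_{\tf,\tG}=\Lambda^{(A)}_{\tf,\tG}$ have the same rank and are not isomorphic. The index is divisible by $p^{\lfloor(p-2)/3\rfloor}$, and it equals $5$ for $p=5$.
\end{itemize}
\end{theorem}

By \cite{SK}, the hypothesis in (i) follows from the Hodge conjecture for abelian varieties with complex multiplication, which is the main result of the recent preprint \cite{OAI}. Nothing else in this paper depends on it.

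The proof has a topological and an algebraic half. In the first, we identify the K-theory lattices of dual pairs by means of a Poincar\'e bundle. This is the usual mechanism of T-duality, see D.~Treumann \cite{Tr} for smooth torus fibrations. Our fibrations degenerate, and we compute with a complex of invariant forms similar to the tropical complexes of A.~Harder and S.~Lee \cite{HL}.

In the second half we ask which classes are algebraic. Part (iii) comes from a failure of the integral Hodge conjecture on a cyclic quotient of the Fermat threefold, which has Kodaira dimension zero for $p=5$. The first counterexamples among threefolds of Kodaira dimension zero are due to O.~Benoist and J.~C.~Ottem \cite{BO}. Examples over number fields were found by H.~Diaz \cite{Di}, and B.~Totaro \cite{To} showed that there are none with a non-zero holomorphic $3$-form. The idea of detecting classes modulo $p$ by logarithmic differentials at a place above $p$ goes back to S.~Bloch and K.~Kato, and was applied to cycles by Bloch and H.~Esnault \cite{BE}. Our argument uses only the Gauss norm on $\CC(t)$.

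\section{Landau--Ginzburg orbifolds}
We fix notation. Put $\e[s]:=e^{2\pi\sqrt{-1}s}$, applied to vectors coordinatewise. Write an invertible polynomial as $f=\sum_{i=1}^nx^{E_i}$, where the $E_i$ are the rows of a matrix $E=(E_{ij})$ with $\det E\ne0$. Its transpose $\tf(y_1,\dots,y_n)$ has the matrix $E^T$. As usual, both polynomials are assumed to have positive weights and an isolated singularity. By \cite{KS}, $f$ is a sum, in disjoint sets of variables, of chains and loops
\[
x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m},\qquad
x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}x_1 .
\]
We order the monomials so that $E_{ii}=a_i\ge1$. Then $\det E>0$. The weights of $f$ are $w:=E^{-1}(1,\dots,1)^T$, and $V_f:=f^{-1}(1)$ is the Milnor fibre.

The diagonal symmetries form the group $G_f=\{\e[\gamma]\mid E\gamma\in\ZZ^n\}$, and $G_0$ is generated by $g_0:=\e[w]$. The rotation $h:=\e[w/2]$ changes the sign of every monomial of $f$. There is a perfect pairing
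\[
G_f\times G_{\tf}\to\CC^*,\qquad\langle\e[\gamma],\e[\delta]\rangle:=\e[\delta^TE\gamma].
\]
The {\em dual group} $\tG$ of $G\subset G_f$ is its annihilator, so $|G||\tG|=\det E$.

For $g=(g_1,\dots,g_n)=\e[\gamma]$ with $0\le\gamma_j<1$, put
\[
n_g:=\dim\Fix g,\quad f^g:=f|_{\Fix g},\quad\age(g):=\sum_j\gamma_j,\quad\eps(g):=\prod_{g_j\ne1}(1-g_j^{-1}).
\]
For $g\in G_f$, the polynomial $f^g$ is again a sum of chains and loops with an isolated singularity.

\begin{definition}
An element $g$ is {\em balanced} if every generator of the cyclic group $\langle g\rangle$ has age $(n-n_g)/2$.
\end{definition}

\section{Transcendental lattices}
We write $K^*_G$ for equivariant topological K-theory and $K^*_{G,c}$ for the theory with compact supports \cite{Se}. For a finite abelian group $G$ and $g\in G$, the Chern character $\ch_g$ restricts a bundle to the fixed locus of $g$ and adds the Chern characters of the eigenbundles, weighted by the eigenvalues. These maps give an isomorphism $K^*_{G,c}(U)\otimes\CC\cong\bigoplus_gH_c^*(U^g;\CC)^G$, see \cite{AS}.

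If $G$ acts diagonally on $\CC^m$, then $K^0_{G,c}(\CC^m)$ is freely generated over the representation ring $R(G)$ by the Koszul class $[\OO_0]$. Put $\ind_G(\rho[\OO_0]):=\dim\rho^G$. Evaluating on these classes, one finds
\begin{equation}\label{eq:ind}
\ind_G(c)=\frac1{|G|}\sum_{g\in G}\frac1{\eps(g)}\int_{\Fix g}\ch_g(c).
\end{equation}

For any $G\subset G_f$ and $i\in\ZZ/2\ZZ$, let
\[
\K^i(f,G):=K^i_G(\CC^n,V_f)/\text{torsion}.
\]
The cohomology of $(\Fix g,V_{f^g})$ lies in degree $n_g$. Let $H_{g,\tg}$ be the subspace on which pull-back by each $g'\in G_f$ is multiplication by $\langle g',\tg\rangle$. Then
\begin{equation}\label{eq:sectors}
\K^*(f,G)\otimes\CC=\bigoplus_{(g,\tg)\in G\times\tG}H_{g,\tg}.
\end{equation}

Let $D\subset\CC^n$ be the closed unit polydisc, $D^\circ$ its interior, and
\[
U_f:=D^\circ\cup\{x\in\partial D\mid\re f(x)>0\}.
\]
By weighted scaling, $\partial D$ is identified with a smooth sphere, which $\re f=0$ cuts into two manifolds with common boundary. Each of them is equivalent to the Milnor fibre. Hence $K_G^*(\CC^n,V_f)=K^*_{G,c}(hU_f)$, and we use $h$ to identify this group with $K^*_{G,c}(U_f)$. Since $hU_f\cap U_f=D^\circ$, we can define the {\em Seifert form} on $\K^i(f,G)$ by $\chi(a,b):=\ind_G(h_*a^\vee\cdot b)$, where $a^\vee$ is the dual class.

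Let $\dagger$ be the antilinear operation on differential forms which reverses products and is $-1$ on real $1$-forms. By (\ref{eq:ind}),
\begin{equation}\label{eq:chi}
\chi(a,b)=\frac1{|G|}\sum_{g\in G}\frac1{\eps(g)}\int_{D^g}h_*(\ch_ga)^\dagger\wedge\ch_gb .
\end{equation}
In odd degree, we fix the sign convention for $a^\vee$ by this formula. The formula also gives the sesquilinear extension of $\chi$, for which (\ref{eq:sectors}) is an orthogonal decomposition.

The form $\chi$ is unimodular. Indeed, Poincar\'e--Lefschetz duality identifies $K^*_{G,c}(hU_f)$ with the equivariant K-homology of $(D,D\setminus U_f)$. For a finite $G$-CW pair, the map $K^i_G\to{\rm Hom}(K^G_i,\ZZ)$ is onto with finite kernel, by the universal coefficient theorem \cite{JL}.

\begin{definition}
For $G\subset{\rm SL}(n;\CC)\cap G_f$, let $\Lambda^{(A)}_{f,G}$ be the group $\K^n(f,G)$ with the form $(-1)^{n(n-1)/2}(\chi+\chi^T)$. Put
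\[
\Lambda^{\rm bal}_{f,G}:=\{a\in\Lambda^{(A)}_{f,G}\mid\ch_g(a)=0\text{ for all }g\in G\text{ which are not balanced}\}.
\]
\end{definition}

The sublattice $\Lambda^{\rm bal}_{f,G}$ is primitive. The characteristic function of the balanced elements lies in $R(G)\otimes\QQ$. Therefore $\Lambda^{\rm bal}_{f,G}\otimes\CC$ is the sum of all $H_{g,\tg}$ with $g$ balanced.

\section{Duality of the transcendental lattices}
A tilde will indicate objects belonging to the dual pair.

\begin{theorem}\label{thm:dual}
For every $G\subset G_f$ there is an isomorphism
\[
\Phi:\K^i(f,G)\longrightarrow\K^{i+n}(\tf,\tG)
\]
which preserves the Seifert forms and maps $H_{g,\tg}$ onto $\wt H_{\tg,g}$.
\end{theorem}

We prepare the proof by three lemmas. Put
\[
U:=\{x\in D\mid\re x^{E_i}>0\text{ whenever }|x_i|=1\}.
\]
Again $hU\cap U=D^\circ$, so $\chi$ is defined on $K^*_{G,c}(U)$ and satisfies (\ref{eq:chi}).

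\begin{lemma}\label{lem:cube}
There is an $R(G)$-linear, $G_f$-equivariant isomorphism $K^*_{G,c}(U_f)\cong K^*_{G,c}(U)$ which preserves $\chi$.
\end{lemma}

\begin{proof}
For $0\le s\le1$ let $E^s:=(1-s){\bf 1}+sE$, and let $E^s:=E$ for $s\ge1$. From the shape of chains and loops one sees that all principal minors of $E^s$ are positive. The weights $w^s:=(E^s)^{-1}(1,\dots,1)^T$ are positive as well. For $s<1$ this holds because they form the fixed point of the map $w_i\mapsto(1-s\sum_{j\ne i}E_{ij}w_j)/E^s_{ii}$, which sends $[0,1]^n$ into $(0,1]^n$.

Put $\rho_i^s(x):=\prod_j|x_j|^{E^s_{ij}}$, with $0^0=1$. Define $O\subset\partial D\times[0,2]$ as follows. For $s\le1$ we require that $\re x^{E_i}>0$ for every $i$ which maximizes $\rho^s_i(x)$. For $s\ge1$ we require that $\re f(x)>0$. The function $\rho^s_i(x)$ is upper semicontinuous in $(x,s)$, and continuous where $x^{E_i}\ne0$. Hence $O$ is open. It is $G_f$-invariant and disjoint from $hO$.

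The space $(D^\circ\times[0,2])\cup O$ has the fibres $U$ and $U_f$ over $0$ and $2$, and restriction to either fibre preserves $\chi$. So it suffices to show that the part of $O$ over $\Delta=(0,2]$ or $\Delta=[0,2)$ has vanishing $K^*_{G,c}$.

Stratify by $S=\{j\mid x_j\ne0\}$, and project each stratum to the arguments of the $x_j$ modulo $G$. By Segal's spectral sequence \cite[\S5]{Se}, it is enough to show that $K_c^*$ vanishes on the subset where $S$ and the arguments are fixed. For $k\in S$ let $u_k:=\log\rho^s_k$ if $x^{E_k}\ne0$ on the stratum, and $u_k:=\log|x_k|/w^s_k$ otherwise. Since the principal minors do not vanish, the $u_k$ are coordinates. Scaling with the weights $w^s$ adds the same constant to all of them. Thus our subset is open in $(\RR^S/\RR(1,\dots,1))\times\Delta$, a space with $K_c^*=0$.

Let $P:=\{i\mid\re x^{E_i}>0\}\subset S$. Our subset is empty if $P=\emptyset$, and is the whole space if $P=S$. Otherwise, move along a line on which all $u_i$ with $i\in P$ increase equally and the others are constant. The conditions defining $O$ are preserved, and eventually hold. So the complement meets each such line in a closed half-line or not at all. Hence the complement has $K_c^*=0$, and so does our subset.
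\end{proof}

For the proof of Theorem~\ref{thm:dual} we work with $U$ and $\wt U$. Write
\[
x_j=\sqrt{t_j}\,\e[\theta_j],\qquad y_i=\sqrt{1-t_i}\,\e[\varphi_i],\qquad\mu:=E\theta,\qquad\nu:=E^T\varphi .
\]
So $D$ and $\wt D$ lie over the same cube $[0,1]^n$, and passing to the dual pair interchanges $(t,\theta,\mu)$ and $(1-t,\varphi,\nu)$. We denote contraction with $\partial/\partial\theta_j$ by $\iota_{\theta_j}$, and similarly for the other coordinate systems.

Fix $(g,\tg)\in G\times\tG$, and put $J:=\{j\mid g_j\ne1\}$ and $I:=\{i\mid\tg_i\ne1\}$. Let $C_{I,J}$ be the complex of forms $a$ in the $dt_k$ and $d\theta_k$, with coefficients smooth functions of $t\in[0,1]^n$, which satisfy two conditions:
\begin{itemize}
\item[(a)] Where $t_j\le\frac14$, and everywhere if $j\in J$, the form does not involve $t_j$ or $dt_j$, and $\iota_{\theta_j}a=0$.
\item[(b)] Where $t_i\ge\frac34$, and everywhere if $i\in I$, the form does not involve $t_i$ or $dt_i$, and $d\mu_i\wedge a=0$.
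\end{itemize}
Since $\iota_{\theta_j}d\mu_i=E_{ij}$, the form $a$ vanishes wherever (a) applies to $j$ and (b) to $i$ with $E_{ij}>0$. In particular, $C_{I,J}=0$ unless $E_{ij}=0$ for all $i\in I$, $j\in J$.

Choose a smooth function $\psi$ with $\psi=0$ on $[0,\frac34]$ and $\psi=1$ on $[\frac78,1]$. Choose a smooth even function $\beta$ with support in $[-\frac18,\frac18]$ and integral $1$. For $i\notin I$, let $k_i$ be the odd periodic function with $1+k_i'(s)=\sum_{m\in\ZZ}\beta(s-m)$. For $i\in I$, define $k_i$ by $k_i'(s)=\sum_m\tg_i^{\,m}\beta(s-m)$ and $k_i(s+1)=\tg_ik_i(s)$. Put
\[
\xi_i:=\begin{cases}d\mu_i+d\big(\psi(t_i)k_i(\mu_i)\big)&\text{for }i\notin I,\\ d\big(\psi(t_i)k_i(\mu_i)\big)&\text{for }i\in I.\end{cases}
\]
Given $a\in C_{I,J}$, write it in terms of the $dt_k$ and $d\mu_i$, replace each $d\mu_i$ by $\xi_i$, and set $t_j=0$ for $j\in J$. Call the result $\hat a$.

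Near $x_j=0$, the form $\hat a$ involves neither $t_j,\theta_j$ nor their differentials, by (a) and the vanishing just noted. Near $|x_i|=1$, it is supported where $x^{E_i}\ne0$ and $\mu_i$ is within $\frac18$ of an integer. So $\hat a$ is a smooth form with compact support in $U^g$. It transforms under $G_f$ by the character $\tg$.

\begin{lemma}\label{lem:forms}
The chain map $a\mapsto\hat a$ induces an isomorphism $H^*(C_{I,J})\cong H_{g,\tg}$.
\end{lemma}

\begin{proof}
Regard $C_{I,J}$ as living over the face of the cube where $t_i=1$ for $i\in I$ and $t_j=0$ for $j\in J$. Cover the cube by the products of the intervals $[0,\frac23)$ and $(\frac13,1]$. There is a partition of unity which preserves (a) and (b). By Mayer--Vietoris, it suffices to compare $C_{I,J}$ with the $\tg$-part of the cohomology of $(D^g,D^g\setminus U)$ over a product of the intervals $[0,\frac23)$, $(\frac13,\frac23)$ and $(\frac13,1]$. Contracting these intervals to $0$, $\frac12$ and $1$ reduces both sides to the fibre over one point $t$.

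Let $J'=\{j\mid t_j=0\}$ and $I'=\{i\mid t_i=1\}$. Both sides vanish unless $J\subset J'$ and $E_{ij}=0$ for all $i\in I'$, $j\in J'$. In that case the fibre of $D^g$ is a torus $T'$. The fibre of $U^g$ is the product of an open cube, with coordinates $\mu_i$ for $i\in I'$, and the subgroup $T''\subset T'$ on which these $\mu_i$ are integers. The group $G_f$ permutes the components of $T''$ transitively. The character $\tg$ occurs in this permutation representation if and only if $I\subset I'$, and then once. This is also the condition for $t$ to lie on the face.

When it holds, the left-hand side consists of the invariant forms on $T'$ which are divisible by all $d\mu_i$ with $i\in I'$. This space is the cohomology of the identity component of $T''$, and integration of $\hat a$ over the open cube shows that our map is bijective.
\end{proof}

Let $\omega:=\sum_id\varphi_i\wedge d\mu_i=\sum_jd\nu_j\wedge d\theta_j$. Define the {\em Fourier transform} $\Fo a$ by
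\[
e^{-\omega}\wedge a=\Fo a\wedge d\theta_1\wedge\dots\wedge d\theta_n+(\text{terms with fewer }d\theta_j).
\]
It commutes with $d$ and with multiplication by $dt_k$. Contracting $e^{-\omega}\wedge a$ gives
\begin{equation}\label{eq:Cliff}
\Fo(d\theta_j\wedge a)=-\iota_{\nu_j}\Fo a,\qquad\Fo(\iota_{\mu_i}a)=-d\varphi_i\wedge\Fo a .
\end{equation}
Taking linear combinations, we see that $\Fo$ turns (a) into (b) for the dual pair, and (b) into (a). So it is an isomorphism of complexes $C_{I,J}\cong\wt C_{J,I}$.

\begin{lemma}\label{lem:Parseval}
For closed $a,b\in C_{I,J}$ one has $\wt\chi(\widehat{\Fo a},\widehat{\Fo b})=|G|^2\chi(\hat a,\hat b)$.
\end{lemma}

\begin{proof}
Consider the even operators
\[
\tau_j:=-d\psi(1-t_j)\wedge d\theta_j\wedge{},\qquad\sigma_i:=d\psi(t_i)\wedge\iota_{\mu_i},
\]
and their products $\tau_J$ over $J$ and $\sigma_I$ over $I$. We claim that
\begin{equation}\label{eq:trop}
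\chi(\hat a,\hat b)=\frac1{|G|\,\eps(g)\eps(\tg)}\int_Da^\dagger\wedge\tau_J\sigma_Ib .
\end{equation}
Since $\tau_J$ is multiplication by a Thom form, it converts the integral over $D^g$ in (\ref{eq:chi}) into one over $D$. We average the integrand over $\mu$. The variable $\mu_i$ occurs only in $\xi_i$ and in $h_*\xi_i$, where it is shifted by $-\frac12$.

For $i\notin I$, both $k_i(s)$ and $k_i(s-\frac12)$ are odd. Hence $\xi_i$ and $h_*\xi_i$ have mean $d\mu_i$, and their product has mean $0$. For $i\in I$, the form $h_*\xi_i^\dagger\wedge\xi_i$ is a factor of the integrand, and its mean is
\[
-\overline{k_i(-\tfrac12)}\;d(\psi(t_i)^2)\wedge d\mu_i=(1-\tg_i^{-1})^{-1}d(\psi(t_i)^2)\wedge d\mu_i .
\]
No other factor depends on $t_i$, and $d\mu_i^\dagger\wedge\sigma_id\mu_i=d\psi(t_i)\wedge d\mu_i$. This proves (\ref{eq:trop}).

By (\ref{eq:Cliff}) we have $\Fo\tau_j=\wt\sigma_j\Fo$ and $\Fo\sigma_i=\wt\tau_i\Fo$. Moreover, for all forms $a,b$ with coefficients depending only on $t$,
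\begin{equation}\label{eq:Pars}
\int_{\wt D}(\Fo a)^\dagger\wedge\Fo b=\det E\int_Da^\dagger\wedge b .
\end{equation}
Indeed, multiplication by real $1$-forms and contraction with real vectors are skew-adjoint for the pairing $\int a^\dagger\wedge b$. By (\ref{eq:Cliff}) it therefore suffices to take $a=1$ and, up to a function of $t$, $b=\prod_k(dt_k\wedge d\theta_k)$. In this case $(\Fo a)^\dagger\wedge\Fo b=\prod_k(d(1-t_k)\wedge d\nu_k)$, which gives (\ref{eq:Pars}). The lemma follows from (\ref{eq:trop}), (\ref{eq:Pars}) and $\det E=|G||\tG|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
We show that $|G|^{-1}\Fo$, with suitable signs, preserves the lattices. Consider
\[
W:=\{(x,y)\in U\times\wt U\mid|x_k|^2+|y_k|^2=1\text{ for all }k\},
\]
an open subset of $(S^3)^n\subset\CC^{2n}$. We construct a $G\times\tG$-equivariant line bundle $\mathcal P$ on $W$. The pairs $(\gamma,\delta)$ with $\e[\gamma]\in G$ and $\e[\delta]\in\tG$ act on $(0,1)^n\times\RR^n\times\RR^n\times\CC$ by
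\[
(t,\theta,\varphi,z)\mapsto(t,\theta+\gamma,\varphi+\delta,\e[\delta^TE\theta]z).
\]
This is an action because $\delta^TE\gamma\in\ZZ$. The quotient by $\ZZ^n\times\ZZ^n$ defines $\mathcal P$ where all coordinates are non-zero.

Let $\lfloor s\rceil$ be the integer nearest to $s$, and $\{s\}:=s-\lfloor s\rceil$. At any point of $W$, let $J'$ and $I'$ index the vanishing coordinates of $x$ and of $y$. For $i\in I'$ and $j\in J'$, the definition of $W$ gives $E_{ij}=0$, $|\{\mu_i\}|<\frac14$ and $|\{\nu_j\}|<\frac14$. Choose branches of the arguments of the other coordinates. Then
\begin{equation}\label{eq:frame}
z=\e\Big[\sum_{j\in J'}\lfloor\nu_j\rceil\theta_j+\sum_{i\in I'}\{\mu_i\}\varphi_i\Big]
\end{equation}
is a single-valued section of $\mathcal P$ near this point, off the coordinate hyperplanes. We declare it to be a local frame. The quotient of two such frames does not involve the arguments of coordinates which vanish on the overlap. The same holds for a frame and its translate by $(\gamma,\delta)$. So $\mathcal P$ extends equivariantly to $W$. From (\ref{eq:frame}) one reads off that $(g,\tg)$ acts on $\mathcal P$ over its fixed locus by
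\begin{equation}\label{eq:weight}
\prod_{i\in I}\tg_i^{\,\lfloor\mu_i\rceil}\prod_{j\in J}g_j^{-\lfloor\nu_j\rceil}.
\end{equation}

Let $\psi_1$ be a smooth function which is $0$ on $[0,\frac78]$ and $1$ near $1$, and put
\[
\eta:=\sum_i\psi_1(t_i)\{\mu_i\}d\varphi_i-\sum_j\psi_1(1-t_j)\{\nu_j\}d\theta_j .
\]
Let $W'\subset W$ be the open set on which the $i$-th monomial of $f$ has positive real part when $t_i\ge\frac78$, and the $j$-th monomial of $\tf$ has positive real part when $t_j\le\frac18$. The connection $d-2\pi\sqrt{-1}(\varphi^TE\,d\theta+\eta)$ is invariant. It is smooth on $W'$, because its singular terms cancel in the frames (\ref{eq:frame}). Its Chern form is $\omega+d\eta$.

For $a\in K^i_{G,c}(U)$ and $b\in K^{i+n}_{\tG,c}(\wt U)$, the class $a^\vee\cdot b\cdot[\mathcal P]$ has compact support in $W$. Push it forward to $\CC^{2n}$, using the trivial normal bundle, and apply $\ind_{G\times\tG}$. This gives an integer $\lambda(a,b)$. Since $\wt\chi$ is unimodular, the equation $\wt\chi(\Phi a,b)=\lambda(a,b)$ defines a homomorphism of lattices $\Phi$.

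We compute $\lambda$ by (\ref{eq:ind}), representing classes as in Lemma~\ref{lem:forms}. All integrands are then supported in $W'$. The Chern form is invariant under $G_f\times G_{\tf}$, and (\ref{eq:weight}) transforms by the character $(\tg,g^{-1})$. Hence $\lambda$ pairs $H_{g,\tg}$ only with $\wt H_{\tg,g}$.

Let $a\in C_{I,J}$ and $b\in\wt C_{J,I}$ be closed. On the fixed locus of $(g,\tg)$ we have $t_i=1$ for $i\in I$ and $t_j=0$ for $j\in J$. There (\ref{eq:weight}) cancels the roots of unity occurring in $\hat a^\dagger\wedge\hat b$. Insert the Thom forms $\tau_J$ and $\wt\tau_I$, and average over $\mu$ and $\nu$.

Where $\psi_1(t_i)\ne0$, the form $\hat a$ is divisible by $\beta(\{\mu_i\})d\mu_i$. So, of $d(\psi_1(t_i)\{\mu_i\}d\varphi_i)$, only the part $\{\mu_i\}d\psi_1(t_i)\wedge d\varphi_i$ can contribute. Any term containing it is odd in $\mu_i$ and has mean zero. The same applies to $\nu_j$, so $d\eta$ drops out. Averaging then replaces $\hat a,\hat b$ by $a,b$. With signs depending only on $(g,\tg)$, we obtain
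\begin{align*}
|G||\tG|\,\eps(g)\eps(\tg)\,\lambda(\hat a,\hat b)
&=\pm\int(\tau_Ja)^\dagger\wedge e^{\omega}\wedge\wt\tau_Ib
=\pm\int_{\wt D}(\Fo\tau_Ja)^\dagger\wedge\wt\tau_Ib\\
&=\pm\int_{\wt D}(\Fo a)^\dagger\wedge\wt\tau_I\wt\sigma_Jb .
\end{align*}
Here the first integral is over all $(t,\theta,\varphi)$, and we used that $\omega^\dagger=-\omega$ and that $\wt\sigma_j$ is skew-adjoint. By (\ref{eq:trop}) for the dual pair, $\Phi(\hat a)=\pm|G|^{-1}\widehat{\Fo a}$.

Thus $\Phi$ maps $H_{g,\tg}$ isomorphically onto $\wt H_{\tg,g}$, and it is an isometry by Lemma~\ref{lem:Parseval}. An isometric embedding of unimodular lattices of equal rank is bijective.
\end{proof}

Now let $n=3$ and $G\subset{\rm SL}(3;\CC)\cap G_f$. Let $Y$ be the crepant resolution $G\text{-Hilb}(\CC^3)$, and let $Z\subset Y$ be the fibre over $1$ of the function induced by $f$. The lattice of \cite{ET} is the free part of $H_3(Y,Z;\ZZ)$, with the intersection form pulled back by the injective boundary map $\partial$ to $H_2(Z;\ZZ)$.

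\begin{proposition}\label{prop:McKay}
This lattice is isomorphic to $\Lambda^{(A)}_{f,G}$. Moreover, $\Lambda^{\rm bal}_{f,G}=\Lambda^{(A)}_{f,G}$.
\end{proposition}

\begin{proof}
For small $c>0$ let $B:=\{\re f\ge c\sum_j|x_j|^{1/w_j}\}\subset\CC^3$, and let $B_Y\subset Y$ be the preimage of $B/G$. Then $B\cap hB=\{0\}$ and $K^*_{G,c}(U_f)=K_G^*(\CC^3,\CC^3\setminus B)$. The polynomial $f$ is not identically zero on any axis fixed by an element $g\ne1$. So the exceptional set meets $\{f=0\}$ only over the origin, and $Y\setminus B_Y$ is homotopy equivalent to $Z$.

By \cite{BKR}, the structure sheaf of the universal subscheme of $Y\times\CC^3$ is the kernel of an equivalence $D^b(Y)\cong D^b_G(\CC^3)$. The inverse is given by the adjoint kernel. Both kernels are equivariant for the diagonal torus and supported on $Y\times_{\CC^3/G}\CC^3$, which is proper over each factor. The passage to topological K-theory is compatible with products, pull-back and proper push-forward \cite{BFM,Th}. So the kernels induce mutually inverse maps between $K^*(Y,Y\setminus B_Y)$ and $K^*_G(\CC^3,\CC^3\setminus B)$, as in \cite[\S10]{BKR}. These maps commute with $h$ and are adjoint. Hence $\chi$ corresponds to the form $\ind(h_*a^\vee\cdot b)$ on $Y$.

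The groups $H^k(Y,Z;\ZZ)$ vanish for $k\ne2,3,4$, see \cite[proof of Proposition~9]{ET}. Therefore the Chern character gives $K^1(Y,Z)\cong H^3(Y,Z;\ZZ)$ modulo torsion. Poincar\'e--Lefschetz duality identifies this group with $H_3(Y,Z;\ZZ)$, and $\chi$ with $\pm h\alpha\cdot\beta$. Here the relative cycles $\alpha,\beta$ are extended to infinity by weighted scaling.

The intersection number $\e[sw]\alpha\cdot\beta$ is locally constant for $0<|s|\le\frac12$, and it jumps by $\pm\partial\alpha\cdot\partial\beta$ at $s=0$. Thus
\[
\pm\partial\alpha\cdot\partial\beta=h\alpha\cdot\beta-h^{-1}\alpha\cdot\beta=h\alpha\cdot\beta+h\beta\cdot\alpha .
\]
So the intersection form is $\pm(\chi+\chi^T)$, with a universal sign. For $x_1^2+x_2^2+x_3^2$ and the trivial group, $\chi$ is positive by (\ref{eq:trop}), while the vanishing cycle has square $-2$. Hence the sign is negative, as required.

Finally, only elements with odd $n_g$ contribute to $\K^3(f,G)$. They have the eigenvalues $1,\zeta,\zeta^{-1}$ for some root of unity $\zeta$, so they are balanced.
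\end{proof}

\section{Algebraic lattices}
From now on $G_0\subset G$. Let $\widehat G$ be the group generated by $G$ and the weighted scalings. It acts on $f$ through a character $\kappa$ with kernel $G$. Let ${\rm HMF}(f,G)$ be the homotopy category of $\widehat G$-equivariant matrix factorisations of $f$, that is, of those graded by the character group of $\widehat G$.

\begin{definition}[\cite{ET}]
The lattice $\Lambda^{(B)}_{f,G}$ is the quotient of $K_0({\rm HMF}(f,G))$ by the radical of the Euler form $\chi$, with the form $(-1)^{n(n-1)/2}(\chi+\chi^T)$.
\end{definition}

Let $X:=f^{-1}(0)$. The cokernel functor identifies ${\rm HMF}(f,G)$ with the equivariant singularity category of $X$, see \cite{Or}. So its Grothendieck group is the Grothendieck group $G_0^{\widehat G}(X)$ of equivariant coherent sheaves, modulo the twists of $\OO_X$ by characters. A matrix factorisation $\mathcal E=(\mathcal E_0\oplus\mathcal E_1,d)$ gives a complex $\mathcal E_1\to\mathcal E_0$ which is exact outside $X$. This defines a homomorphism
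\[
\cl:K_0({\rm HMF}(f,G))\longrightarrow K^0_G(\CC^n,V_f).
\]
For this construction see \cite{BvS,BD,HLP,Sh}. We denote the image of $\cl$ in $\K^0(f,G)$ by $A$. The next statement is an equivariant form of the index theorem of R.-O.~Buchweitz and D.~van Straten \cite{BvS}.

\begin{proposition}\label{prop:index}
One has $\chi(\mathcal E,\mathcal E')=\chi(\cl\mathcal E,\cl\mathcal E')$.
\end{proposition}

\begin{proof}
Choose invariant Hermitian metrics. If $(d+sd^*)v=0$ at a point $x$, with $s\ge0$, then $f(x)|v|^2=\langle dv,d^*v\rangle=-s|d^*v|^2$. Also, $d$ is exact at the points of $X\setminus\{0\}$, since multiplication by each partial derivative of $f$ is null-homotopic. Hence $d+d^*$ is invertible on $\{\re f\ge0\}\setminus\{0\}$, and it is homotopic to $d$ over $V_f$. So it represents $\cl\mathcal E$ in $K^0_{G,c}(hU_f)$. In the same way the dual factorisation of $-f$ represents the dual class in $K^0_{G,c}(U_f)$.

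Thus $\chi(\cl\mathcal E,\cl\mathcal E')$ is the index of the class $c$ represented by $\delta+\delta^*$, where $(C_0\oplus C_1,\delta)$ is the $2$-periodic complex $\mathcal Hom(\mathcal E,\mathcal E')$. On the other hand, the double shift in ${\rm HMF}(f,G)$ is the twist by $\kappa$. So $\chi(\mathcal E,\mathcal E')=\dim H^{\rm ev}(C)^G-\dim H^{\rm odd}(C)^G$.

Choose an equivariant projective birational morphism $\pi:M\to\CC^n$, with $M$ smooth and $\pi$ an isomorphism outside the origin, such that the kernel of $\delta$ on $C_0|_{\CC^n\setminus\{0\}}$ extends to a subbundle $N\subset\pi^*C_0$. The bounded complex
\[
\pi^*C_0/N\longrightarrow\pi^*C_1\longrightarrow N
\]
represents $\pi^*c$. Its cohomology sheaves are those of $\pi^*C$, in the same parities. By Riemann--Roch \cite{BFM,Th}, the index of $\pi^*c$ is the invariant Euler characteristic of $\pi^*C$. Since $R\pi_*\OO_M=\OO_{\CC^n}$, the projection formula shows that pull-back by $\pi$ changes neither number.
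\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm (i)}]
The space $A\otimes\CC$ is stable under $R(G)$ and $G_f$. So it is the sum of its intersections with the $H_{g,\tg}$.

Let $m:=n_g$. The space $H^m(\Fix g,V_{f^g};\QQ)^{G_0}$ is a pure Hodge structure of weight $m$, whose Hodge types are given by the degrees of a basis of monomial forms \cite{St}. In \cite[Sect.~4]{EGT} it is shown that a basis form with character $\tg$ has degree $\age(\tg)+n_{\tg}/2$. Applied to $f^g$, this says that $H_{g,\tg}$ has a single Hodge type $(p,q)$, and that
\begin{equation}\label{eq:type}
|p-q|=|2\age(\tg)-(n-n_{\tg})| .
\end{equation}

By (\ref{eq:chi}), $\chi$ is on $H_{g,\tg}$ a non-zero multiple of the sesquilinear Seifert form of $f^g$. By the Hodge--Riemann relations, this form does not vanish on any non-zero monodromy invariant class of pure Hodge type, see \cite{Ne} or \cite[Sects.~4 and 6]{BH}. So $\chi$ is non-degenerate on $A$; compare \cite{BW} for the case without a group. By Proposition~\ref{prop:index}, $\cl$ now induces an isometry $\Lambda^{(B)}_{f,G}\cong A$.

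Next we describe $\ch_g(A\otimes\CC)$ for even $m$. It is the span of the classes of $G$-invariant algebraic cycles of dimension $m/2$ on $X^g$, under the natural surjection
\[
H^{BM}_m(X^g)=H^m(\Fix g,\Fix g\setminus X^g)\longrightarrow H^m(\Fix g,V_{f^g})^{G_0}.
\]
One inclusion holds because localized Chern characters of algebraic complexes are algebraic. For the other, degenerate a cycle by weighted scaling to a $\widehat G$-invariant one. If $Z\subset X^g$ is $\widehat G$-stable of pure dimension $m/2$, then $\ch_g(\OO_Z)=\eps(g)[Z]$.

If a rational class has a non-zero component in $H_{g,\tg}$, then it has one for every generator of $\langle\tg\rangle$. So by (\ref{eq:type}), the $G$-invariant rational Hodge classes span the sum of the $H_{g,\tg}$ with $\tg$ balanced. By Theorem~\ref{thm:dual} we get $\Phi(A)\subset\Lambda^{\rm bal}_{\tf,\tG}$, and the index is finite if these Hodge classes are algebraic.

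The source of the surjection above is pure as well, so Hodge classes lift to it. We therefore need the homological Hodge conjecture for $X^g$, which says that the Hodge classes in the lowest weight part of Borel--Moore homology are algebraic \cite[\S7]{Ja}. This property passes from a smooth projective variety to its open subsets. It is preserved by products with tori and by finite surjections. By the localization sequence and the semisimplicity of polarizable Hodge structures, it holds for a variety if it holds for a closed subset and its complement.

Intersect $X^g$ with the coordinate tori. After an isogeny, each piece becomes a torus, or the product of a torus and an open subset of a Fermat variety of dimension at most $m-2$. So the Hodge conjecture for Fermat varieties suffices. For $n\le5$ we have $m\le4$, and it holds by the Lefschetz theorem.
\end{proof}

\begin{corollary}
If $n\le5$, or if the rational Hodge conjecture holds for Fermat varieties, then
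\[
\rank\Lambda^{(B)}_{f,G}=\sum_{\tg\in\tG\ {\rm balanced}}\dim H^{n_{\tg}}\big(\Fix\tg,V_{\tf^{\tg}};\CC\big)^{\tG}.
\]
\end{corollary}

We turn to the integral structure. Let $Z$ be a closed $\widehat G$-stable subvariety of a smooth $\widehat G$-variety $M$. Put $K^{\rm top}(Z):=K^0_{\widehat G}(M,M\setminus Z)$, where equivariance refers to the maximal compact subgroup. This group depends only on $Z$. There is a natural map $G_0^{\widehat G}(Z)\to K^{\rm top}(Z)$, compatible with closed and open embeddings \cite{Th}. Let $Q(Z)$ be its cokernel. Since coherent sheaves extend from open subsets, the sequence
\begin{equation}\label{eq:Q}
Q(Z')\longrightarrow Q(Z)\longrightarrow Q(Z\setminus Z')
\end{equation}
is exact for every closed stable $Z'\subset Z$.

\begin{lemma}\label{lem:Q}
The restriction $K^{\rm top}(X)\to K^0_G(\CC^n,V_f)$ is onto, and its kernel is generated by the twists of $\OO_X$. Hence the cokernel of $\cl$ is $Q(X)$.
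\end{lemma}

\begin{proof}
We have $\CC^n\setminus X=\widehat G\times_GV_f$, so there is an exact sequence
\[
0\to K_G^{-1}(V_f)\to K^{\rm top}(X)\to R(\widehat G)\to K^0_G(V_f).
\]
It maps to the exact sequence of the pair $(\CC^n,V_f)$, which has the same outer terms and $R(G)$ in place of $R(\widehat G)$. Now $R(G)=R(\widehat G)/(1-\kappa^{-1})$, and $1-\kappa^{-1}$ is the image of $\OO_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm (ii)}]
By (i) and Lemma~\ref{lem:Q}, it suffices to show that $Q(X)$ is torsion free when $\dim X\le3$.

Call a locally closed stable subvariety $Z$ {\em small} if it is smooth, affine and contained in one coordinate torus of positive dimension. The stabilizer of its points is a fixed finite group $H$, and $\bar Z:=Z/\widehat G$ is smooth and affine. Characters of $H$ extend to $\widehat G$. So $Q(Z)$ is a sum of $|H|$ copies of the cokernel of $K_0(\bar Z)\to K^0(\bar Z)$.

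If $\dim\bar Z\le2$, then $\bar Z$ has the homotopy type of a complex of dimension at most $2$. The cokernel is then $H^2(\bar Z;\ZZ)/c_1({\rm Pic}\,\bar Z)$, which is zero if $\dim\bar Z\le1$. It is torsion free by the Kummer sequence. Namely, if $kc=c_1(\mathcal L)$, then $\mathcal L$ is a $k$-th power, and every torsion class is the Chern class of an algebraic line bundle.

We have $Q(\{0\})=0$. By (\ref{eq:Q}) and Noetherian induction, $Q(Z)=0$ for every closed stable $Z\subset X$ of dimension at most $2$. If $\dim X=3$, choose such a $Z$ whose complement is a disjoint union of small subvarieties. Then $Q(X)$ embeds into the torsion free group $Q(X\setminus Z)$.

For $n=3$, Proposition~\ref{prop:McKay} now gives the conjectured isomorphism. The statement on the signature follows from it and Theorem~\ref{thm:ET}.
\end{proof}

\section{Five variables}
Let $p\ge5$ be a prime, $\zeta:=\e[1/p]$, and
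\begin{equation}\label{eq:example}
f=x_1^p+\dots+x_5^p,\qquad g_1:=(\zeta,\zeta^2,\zeta^3,1,1),\qquad G:=\langle g_0,g_1\rangle .
\end{equation}
Then $\widehat G=\CC^*\times\Gamma$ with $\Gamma:=\langle g_1\rangle$. In the coordinates $z_i=x_i/x_5$ and $t=-x_4/x_5$, the Fermat threefold $F\subset\PP^4$ is given by
\[
z_1^p+z_2^p+z_3^p=t^p-1 .
\]
The fixed points of $\Gamma$ on $F$ are the points $P_k$ with $z=0$ and $t=\zeta^k$, for $k\in\FF_p$.

Let $C$ be a compact connected Riemann surface with a faithful $\Gamma$-action, and let $\phi:C\to F$ be a smooth equivariant map. At a fixed point $q\in C$, let $g_1$ act on the tangent line by $\zeta^{a_q}$. Put
\[
m_k(\phi):=\sum_{q\in C^\Gamma,\ \phi(q)=P_k}a_q^{-1}\in\FF_p .
\]
There is a rational function $v\ne0$ on $C$ with $v\circ g_1=\zeta v$, and $a_q^{-1}\equiv\ord_qv$ modulo $p$. Hence $\sum_km_k(\phi)=0$.

For smooth maps this is the only linear relation. Indeed, join $P_k$ to $P_0$ by a path. Since $F$ is simply connected, this path and its translate by $g_1$ bound a disc. The translates of the disc give an equivariant map $\phi_k:\PP^1\to F$, which we may take to be smooth. It satisfies $m(\phi_k)=e_k-e_0$, where $(e_k)$ is the standard basis of $\FF_p^p$. Holomorphic maps, however, obey the following reciprocity law.

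\begin{theorem}\label{thm:rec}
If $\phi$ is holomorphic, then $\sum_kk^rm_k(\phi)=0$ for $1\le r<(p-1)/3$.
\end{theorem}

For a complete non-archimedean field $k$ of characteristic zero with $|p|<1$, let $\mathcal U(k)$ be the group of elements $a^p(1+z)$ with $a\in k^*$ and $|z|\le|p|^{1/3}$. The norm of a finite extension $k'/k$ maps $\mathcal U(k')$ into $\mathcal U(k)$.

\begin{lemma}\label{lem:local}
Let $u\in k^*$, and let $c_0,\dots,c_3\in k$ be not all zero. If $|\sum_ic_i^pu^i|\le|p|\max_i|c_i^pu^i|$, then $u\in\mathcal U(k)$.
\end{lemma}

\begin{proof}
Choose $v$ with $v^p=u$ in an algebraic closure, and factor $\sum_ic_iT^i=c\prod_l(T-\rho_l)$. The multinomial theorem gives $|\sum_ic_iv^i|\le|p|^{1/p}\max_i|c_iv^i|$. By Gauss's lemma this means
\[
\prod_l|v-\rho_l|\le|p|^{1/p}\prod_l\max(|v|,|\rho_l|).
\]
There are at most three roots. So one of them, say $\rho$, satisfies $|v/\rho-1|\le|p|^{1/(3p)}$. Then $|u/\rho^p-1|\le|p|^{1/3}$, and $u\in\mathcal U(k(\rho))$. Taking the norm gives $u^d\in\mathcal U(k)$ with $d=[k(\rho):k]\le3$. As $d$ is prime to $p$, the lemma follows.
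\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
If the image of $\phi$ contains at most one $P_k$, then all $m_k$ vanish. So we may assume that $t$ is a non-constant rational function on $C$. Then $L:=\CC(C)^\Gamma$ is a finite extension of $\CC(t)$. Let $v$ be as above and $u:=v^p\in L$.

The order of $u$ at the image in $C/\Gamma$ of a fixed point $q$ is $\ord_qv$. At all other points it is divisible by $p$. Lifting the $m_k$ to integers, we get
\begin{equation}\label{eq:norm}
N_{L/\CC(t)}(u)\equiv R:=\prod_k(t-\zeta^k)^{m_k}\quad\text{modulo $p$-th powers.}
\end{equation}
We can write $z_i=c_iv^i$ with $c_i\in L$ for $i=1,2,3$. With $c_0:=1-t$, the equation of $F$ gives
\begin{equation}\label{eq:Frob}
\sum_{i=0}^3c_i^pu^i=(1-t)^p+t^p-1\in p\,\ZZ[t].
\end{equation}

Extend the $p$-adic absolute value to $\CC$. Let $\widehat K$ be the completion of $\CC(t)$ for the Gauss norm $|\sum_ja_jt^j|=\max_j|a_j|$. Since $|c_0|=1$, equation (\ref{eq:Frob}) and Lemma~\ref{lem:local} show that $u\in\mathcal U(L')$ for every factor $L'$ of $L\otimes_{\CC(t)}\widehat K$. The norm of $u$ is the product of the local norms. So $R\in\mathcal U(\widehat K)$ by (\ref{eq:norm}).

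The derivation $d/dt$ extends to $\widehat K$ and does not increase absolute values. Writing $R=a^p(1+z)$, we obtain
\[
|R'/R|=|p\,a'/a+z'/(1+z)|\le|p|^{1/3}.
\]
On the other hand,
\[
\frac{R'}R=\sum_k\frac{m_k}{t-\zeta^k}=\sum_{r\ge0}\frac{s_r}{(t-1)^{r+1}},\qquad s_r:=\sum_km_k(\zeta^k-1)^r .
\]
Hence $|s_r|\le|p|^{1/3}$ for all $r$. In $\ZZ[\zeta]$ we have $s_r\equiv(\zeta-1)^r\sum_kk^rm_k$ modulo $(\zeta-1)^{r+1}$. If $\sum_kk^rm_k$ is prime to $p$, then $|s_r|=|p|^{r/(p-1)}$, and therefore $r\ge(p-1)/3$.
\end{proof}

\begin{theorem}\label{thm:five}
For the pair {\rm (\ref{eq:example})}, the lattices $\Lambda^{(B)}_{f,G}$ and $\Lambda^{(A)}_{\tf,\tG}$ both have rank $2(p-1)(p-2)$, and they are not isomorphic. The index of the first in the second is divisible by $p^b$, where $b:=\lfloor(p-2)/3\rfloor$. For $p=5$ it is equal to $5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dual}, we have to compare $A$ with $\K^0:=\K^0(f,G)$.

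{\em The rank.} There are $(p-1)(p-3)$ elements of $G$ with $n_g=0$. There are $p-1$ elements with $n_g=2$, each of which contributes $p-1$ to the rank, and there are none with $n_g=4$. All these summands are spanned by algebraic cycles, namely the origin and the lines of $X^g$. So $A$ has finite index in $\K^0$, and the rank is as stated.

{\em The obstruction.} The restriction
\[
K^{\rm top}(X)\to K^{\rm top}(X\setminus\{0\})=K^0_\Gamma(F)
\]
is onto, because a point has no odd K-theory. For a class $c$ in either group, let $\vartheta_k(c)\in\ZZ[\zeta]$ be the trace of $g_1$ on $c|_{P_k}$. An equivariant line bundle on $F$ is some $\OO_F(l)$ twisted by a character, so for it $\vartheta_k$ does not depend on $k$. By Lemma~\ref{lem:Q} we obtain a homomorphism to a torsion free group,
\[
\vartheta:\K^0\longrightarrow\ZZ[\zeta]^p/\ZZ[\zeta](1,\dots,1).
\]
Let $\varpi:=1-\zeta^{-1}$. Then $\varpi^3$ divides $p$, and $\eps:=\eps(g_1)$ is a unit times $\varpi^3$. The integers $r$ in Theorem~\ref{thm:rec} are $1,\dots,b$. For these $\sum_kk^r\equiv0$ modulo $p$, so we can define
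\[
\ell_r:\K^0\to\ZZ[\zeta]/(\varpi^3),\qquad\ell_r(c):=\sum_kk^r\vartheta_k(c).
\]
For an equivariant map $\phi:C\to F$ as above, the localization formula for the Gysin map $\phi_!$ gives
\begin{equation}\label{eq:loc}
\vartheta_k(\phi_!1)=\sum_{q\in C^\Gamma,\ \phi(q)=P_k}\frac{\eps}{1-\zeta^{-a_q}}\equiv m_k(\phi)\,\frac\eps\varpi\pmod{\varpi^3}.
\end{equation}

By d\'evissage, the Grothendieck group of equivariant coherent sheaves on $F$ is generated over $R(\Gamma)$ by sheaves induced from the trivial group and by structure sheaves of irreducible stable subvarieties. Curves may be replaced by their normalizations. The $\ell_r$ vanish on all these generators:
\begin{itemize}
\item Induced sheaves have trace zero.
\item The classes of $F$ and of divisors are combinations of line bundles.
\item For fixed points, the traces are divisible by $\eps$.
\item For curves, use (\ref{eq:loc}) and Theorem~\ref{thm:rec}.
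\end{itemize}
Hence $\ell_r(A)=0$. But $\ell_r(\phi_{k!}1)=k^r\eps/\varpi$. By the Vandermonde determinant, the image of $(\ell_1,\dots,\ell_b)$ contains a group of order $p^b$. So $p^b$ divides the index.

{\em The discriminants.} Consider the summand of $\K^0\otimes\CC$ belonging to $g_1$. Since $h^2=g_0$ acts trivially and $n_{g_1}=2$, formula (\ref{eq:chi}) shows that $\chi$ is there $\eps^{-1}$ times a non-degenerate Hermitian form. We have $\bar\eps=-\zeta^6\eps\ne-\eps$. So the symmetrized form is non-degenerate on this summand, and its radical has no $g_1$-component.

The map $\vartheta$ factors through that component, because $\vartheta(\rho c)=\rho(g_1)\vartheta(c)$ for every character $\rho$ of $G$. Hence $\ell_1$ vanishes on the radical as well as on $A$. Modulo the radicals, $A$ is thus still a proper sublattice of finite index in $\K^0$. The discriminants of the two non-degenerate quotients differ, so the lattices are not isomorphic.

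{\em The quintic.} We first show that a class $c\in K^0_\Gamma(F)$ is algebraic if its rank and its equivariant first Chern class vanish and all $\vartheta_k(c)$ are divisible by $\varpi^3$. After subtracting sheaves supported at the $P_k$, the restrictions $c|_{P_k}$ vanish. Then $c$ comes from $K^0_c(F^\circ/\Gamma)$, where $F^\circ:=F\setminus F^\Gamma$. The Chern class in $H^2_c(F^\circ/\Gamma;\ZZ)$ vanishes, since this group injects into $H^2_\Gamma(F;\ZZ)$.

The space $F^\circ$ is simply connected and $H_2(\Gamma;\ZZ)=0$. So $H^4_c(F^\circ/\Gamma;\ZZ)=H_2(F^\circ/\Gamma;\ZZ)$ is a quotient of $H_2(F^\circ;\ZZ)=\ZZ$. It is generated by the line joining $(1:-1:0:0:0)$ to a general point of $F\cap\{x_1=x_2=0\}$. The group $H^6_c$ is generated by a point. By the Atiyah--Hirzebruch spectral sequence, $c$ is algebraic.

Now let $c$ be arbitrary. The group $H^2_\Gamma(F;\ZZ)=\ZZ\oplus\ZZ/p\ZZ$ consists of classes of algebraic line bundles, so we may assume that $c$ has rank zero and first Chern class zero. Then $\vartheta_k(c)\equiv m_k\eps/\varpi$ modulo $\varpi^3$ for some $m_k\in\FF_p$. We have $\sum_km_k=0$, because $\sum_k\vartheta_k(c)/\eps$ is the trace of $g_1$ on the index of $c$ and so lies in $\ZZ[\zeta]$. By (\ref{eq:Q}) and Lemma~\ref{lem:Q}, the index of $A$ is therefore at most the index, in $\{\sum_km_k=0\}$, of the span of the vectors $m(\phi)$ with $\phi$ holomorphic.

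Let $p=5$ and $q_j:=(t-\zeta^j)(t-\zeta^{-j})$. The palindromic quadratic polynomials form a space of dimension two, so $q_2=\alpha^5(t-1)^2+\beta^5q_1$ for some $\alpha,\beta\in\CC^*$. The curve $v^5=(t-1)^3q_1$ maps equivariantly to $F$ by
\[
z_1=\alpha v,\qquad z_2=\beta v^2/(t-1),\qquad z_3=0 ,
\]
since $z_1^5+z_2^5=(t-1)q_1q_2=t^5-1$. It has $m=e_{-1}-2e_0+e_1$. Its translates under $t\mapsto\zeta t$ span the subspace $\sum_km_k=\sum_kkm_k=0$. So the index is at most $5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm (iii)}]
For $n=5$ this is Theorem~\ref{thm:five}. Here $\Lambda^{\rm bal}=\Lambda^{(A)}$, because $\Lambda^{\rm bal}$ is primitive and of full rank.

To increase $n$, replace $(f,G)$ by $(f+x_{n+1}^2,G\times\{\pm1\})$, whose dual is $(\tf+y_{n+1}^2,\tG\times\{1\})$. The category of equivariant matrix factorisations is unchanged, by the graded form of Kn\"orrer's equivalence for double covers \cite[Proposition~2.1]{Kn}. The space $\wt U$ is multiplied by the one for $y_{n+1}^2$, whose K-theory is $\ZZ$ in odd degree with $\chi=1$. So both lattices keep their bilinear forms $\chi$. The index is also unchanged, since its square is $|\det\chi|$ on $\Lambda^{(B)}$.
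\end{proof}

\begin{remark}
Theorem~\ref{thm:rec} also shows that the integral Hodge conjecture for curves fails on every projective resolution $Y'$ of $F/\Gamma$. All of $H_2(Y';\ZZ)$ consists of Hodge classes, as $h^{2,0}(Y')=0$. The numbers $m_k$ are homological: they are the images of a class in the local groups $H_2(F/\Gamma,(F/\Gamma)\setminus\{P_k\};\ZZ)\cong\FF_p$. Choose $\phi_1$ holomorphic near the poles and disjoint from $F^\Gamma$ elsewhere. Then $\phi_1/\Gamma$ lifts to a resolution which is an isomorphism over the smooth locus. Its class has $\sum_kkm_k=1$, so it is not algebraic. The conjecture for curves is a birational invariant, so it fails on the other resolutions too. For $p=5$ the singularities $\frac15(1,2,3)$ are terminal, and $Y'$ has Kodaira dimension zero.
\end{remark}

\begin{remark}
We have not determined the exact index for $p\ge7$, nor for a general pair with $n\ge5$.
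\end{remark}

\begin{thebibliography}{BFM}
\bibitem[AT]{AT} D.~Aramaki, A.~Takahashi: Maximally-graded matrix factorizations for an invertible polynomial of chain type. Adv. Math. 373 (2020).
\bibitem[AS]{AS} M.~Atiyah, G.~Segal: On equivariant Euler characteristics. J. Geom. Phys. 6 (1989).
\bibitem[BH]{BH} S.~Balnojan, C.~Hertling: Real Seifert forms and polarizing forms of Steenbrink mixed Hodge structures. arXiv:1712.00383.
\bibitem[BFM]{BFM} P.~Baum, W.~Fulton, R.~MacPherson: Riemann--Roch and topological K-theory for singular varieties. Acta Math. 143 (1979).
\bibitem[BO]{BO} O.~Benoist, J.~C.~Ottem: Failure of the integral Hodge conjecture for threefolds of Kodaira dimension zero. arXiv:1802.01845.
\bibitem[BHe]{BHe} P.~Berglund, M.~Henningson: Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus. Nuclear Phys. B 433 (1995).
\bibitem[BHu]{BHu} P.~Berglund, T.~H\"ubsch: A generalized construction of mirror manifolds. Nuclear Phys. B 393 (1993).
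\bibitem[BE]{BE} S.~Bloch, H.~Esnault: The coniveau filtration and non-divisibility for algebraic cycles. Math. Ann. 304 (1996).
\bibitem[BKR]{BKR} T.~Bridgeland, A.~King, M.~Reid: The McKay correspondence as an equivalence of derived categories. J. Amer. Math. Soc. 14 (2001).
\bibitem[BD]{BD} M.~K.~Brown, T.~Dyckerhoff: Topological K-theory of equivariant singularity categories. arXiv:1611.01931.
\bibitem[BW]{BW} M.~K.~Brown, M.~E.~Walker: Standard conjecture D for matrix factorizations. Adv. Math. 366 (2020).
\bibitem[BvS]{BvS} R.-O.~Buchweitz, D.~van Straten: An index theorem for modules on a hypersurface singularity. Mosc. Math. J. 12 (2012).
\bibitem[Di]{Di} H.~A.~Diaz: On the unramified cohomology of certain quotient varieties. arXiv:1906.06598.
\bibitem[EGT]{EGT} W.~Ebeling, S.~M.~Gusein-Zade, A.~Takahashi: Orbifold E-functions of dual invertible polynomials. arXiv:1509.04101.
\bibitem[ET]{ET} W.~Ebeling, A.~Takahashi: Lattices for Landau--Ginzburg orbifolds. arXiv preprint, September 2018.
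\bibitem[FU]{FU} M.~Futaki, K.~Ueda: Homological mirror symmetry for Brieskorn--Pham singularities. Selecta Math. 17 (2011).
\bibitem[HLP]{HLP} D.~Halpern-Leistner, D.~Pomerleano: Equivariant Hodge theory and noncommutative geometry. Geom. Topol. 24 (2020).
\bibitem[HL]{HL} A.~Harder, S.~Lee: Irregular Hodge numbers of stacky Clarke mirror pairs. arXiv preprint, 2024.
\bibitem[Ja]{Ja} U.~Jannsen: Mixed motives and algebraic K-theory. Lecture Notes in Math. 1400, Springer, 1990.
\bibitem[JL]{JL} M.~Joachim, W.~L\"uck: Topological K-(co)homology of classifying spaces of discrete groups. Algebr. Geom. Topol. 13 (2013).
\bibitem[Kn]{Kn} H.~Kn\"orrer: Cohen--Macaulay modules on hypersurface singularities I. Invent. Math. 88 (1987).
\bibitem[KS]{KS} M.~Kreuzer, H.~Skarke: On the classification of quasihomogeneous functions. Comm. Math. Phys. 150 (1992).
\bibitem[MZ]{MZ} T.~Milanov, C.~Zha: Integral structure for simple singularities. arXiv:2003.12820.
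\bibitem[Ne]{Ne} A.~N\'emethi: The real Seifert form and the spectral pairs of isolated hypersurface singularities. Compositio Math. 98 (1995).
\bibitem[OAI]{OAI} OpenAI: The rational Hodge conjecture for CM abelian varieties. Preprint, September 2026, github.com/openai/math.
\bibitem[Or]{Or} D.~Orlov: Derived categories of coherent sheaves and triangulated categories of singularities. In: Algebra, arithmetic, and geometry II, Progr. Math. 270, Birkh\"auser, 2009.
\bibitem[Se]{Se} G.~Segal: Equivariant K-theory. Publ. Math. IH\'ES 34 (1968).
\bibitem[SK]{SK} T.~Shioda, T.~Katsura: On Fermat varieties. T\^ohoku Math. J. 31 (1979).
\bibitem[Sh]{Sh} M.~Shoemaker: A topological Chern character for matrix factorizations. arXiv:2607.21788.
\bibitem[St]{St} J.~H.~M.~Steenbrink: Intersection form for quasi-homogeneous singularities. Compositio Math. 34 (1977).
\bibitem[Th]{Th} R.~W.~Thomason: Equivariant algebraic vs. topological K-homology Atiyah--Segal-style. Duke Math. J. 56 (1988).
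\bibitem[To]{To} B.~Totaro: The integral Hodge conjecture for 3-folds of Kodaira dimension zero. arXiv:1907.08670.
\bibitem[Tr]{Tr} D.~Treumann: Complex K-theory of mirror pairs. arXiv:1909.03018.
\bibitem[Va]{Va} U.~Varolgunes: Seifert form of chain type invertible singularities. arXiv:2002.10684.
\end{thebibliography}

\end{document}
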